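# The exact event-count bias in recurrence analyses of event time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrence plots of event time series are usually built from the edit distance. This distance depends on the number of events in the compared windows, and the resulting bias has so far been estimated numerically. Here it is calculated exactly. For randomly placed events, the mean edit distance is given by a finite formula for all event counts, window lengths and costs. For Poisson and general Markovian event series, it follows from a linear integral equation. For dense, weakly dependent series, it obeys a law that is independent of the shape of the event distribution, with constant $2\Gamma(3/4)/\Gamma(1/4)$ at equal rates. These results give a surrogate-free correction with guarantees on false recurrences, timing jitter and missing events.

**Keywords:** event time series, recurrence analysis, edit distance, bias correction, random matching

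## 1 Introduction

Floods, heartbeats, financial transactions and neuronal spikes are all recorded as series of event times. Whether a temporal pattern returns in such a record can be examined with recurrence plots (Eckmann et al., 1987; Marwan et al., 2007). The record is cut into windows, which are compared by the edit distance of Victor and Purpura (1997). Applications include market data and floods (Suzuki et al., 2010; Banerjee et al., 2021).

Two windows can, however, be close merely because they contain few events. A change of the event rate can then be mistaken for a change of the dynamics. Braun et al. (2022) demonstrated this for a variant of the distance that includes amplitudes. They analysed a simplified model with exponential intervals, examined the full minimisation numerically, and corrected recurrence measures with an ensemble of surrogates. Marwan (2023) lists this bias among the open challenges and asks for corrections that are cheaper and less tied to the event distribution.

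Exact chance levels are known for some other spike train measures (Mulansky et al., 2015). Mean matching costs on a line have been studied when every point of the smaller set must be matched (Zhai et al., 2024), and partial matchings of given data can be computed quickly (Chapel and Tavenard, 2025; Angrick et al., 2026). To my knowledge, the mean has not been obtained when shifting competes with deletion, as it does in the edit distance.

After introducing the tools, I derive this mean for Markovian series (Theorem 1), for Poisson series (Theorem 2) and for prescribed event counts (Theorem 3). A distribution-independent law (Theorem 4) and the correction scheme follow.

## 2 Edit distance and recurrence plots

Let $S$ and $S'$ be sequences of $m$ and $n$ events in windows of length $T$, with times measured from the start of each window. Their edit distance is

$$
d(S,S')=\min_{\mathcal C}\Big\{\lambda_s(m+n-2|\mathcal C|)+\lambda_0\sum_{(t,t')\in\mathcal C}|t-t'|\Big\}.\tag{1}
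$$

Here $\mathcal C$ runs over sets of disjoint pairs with one event from each sequence, $\lambda_s>0$ is the cost of a deletion or insertion, and $\lambda_0>0$ is the cost per unit shift. Empty sequences are allowed. The longest useful shift is

$$L=2\lambda_s/\lambda_0 .$$

The recurrence plot (RP) of windows $S_1,S_2,\dots$ has $R_{i,j}=1$ if $d(S_i,S_j)<\varepsilon$, and $R_{i,j}=0$ otherwise.

Let $F(t)$ be the number of events of $S$ in $(0,t]$ minus that of $S'$. If all event times are distinct, each event moves $F$ across one half-integer *level*. Successive crossings of a level belong to opposite sequences. These are the alternating chains of matching theory (Aggarwal et al., 1995; Delon et al., 2012). The first lemma combines them with the standard recursion for maximum weight matching on a path (cf. Aldous and Steele, 2004). Write $x_+=\max(x,0)$.

**Lemma 1.** *Let all event times be distinct. Put $Y_e=0$ if event $e$ is the first crossing of its level. Otherwise let $e'$ be the previous crossing of that level and put $Y_e=\big(L-(t_e-t_{e'})-Y_{e'}\big)_+$. Then*

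$$
d(S,S')=\sum_e(\lambda_s-\lambda_0Y_e).\tag{2}
$$

*Proof.* In an optimal pairing, no unpaired event lies between the two events of a pair. Otherwise it could replace the member from its own sequence and shorten the shift. The unpaired events therefore cut the others into blocks, and every pair lies within one block.

On a block, let $F_0$ be $F$ minus its value just before the block. At least $|F_0(t)|$ pairs straddle time $t$, so the total shift is at least $\int|F_0|$. This bound is attained by pairing every step of $F_0$ away from zero with the next step back across the same level. Hence some optimal pairing joins only successive crossings of a level, and the levels can be optimised separately.

A pair at distance $t$ saves $\lambda_0(L-t)$. Let $\lambda_0U_k$ be the largest saving among the first $k$ crossings $t_1<\dots<t_k$ of a level. Then $U_0=U_1=0$ and

$$U_k=\max\{U_{k-1},\,U_{k-2}+L-(t_k-t_{k-1})\}.$$

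The increments $U_k-U_{k-1}$ are the $Y_e$. ∎

The second tool is the known dual form of Eq. (1) (cf. Piccoli and Rossi, 2016). Give the time axis the metric $\min(\lambda_0|t-t'|,2\lambda_s)$ and add a point at distance $\lambda_s$ from all times. Padding both sequences with copies of this point turns Eq. (1) into an assignment problem. Kantorovich–Rubinstein duality gives $d=\|F\|_T$, where, for $X(0)=0$,

$$
\|X\|_T=\sup_{|f|\le\lambda_s,\ |f'|\le\lambda_0}\Big\{f(T)X(T)-\int_0^Tf'X\,dt\Big\}
\le\lambda_s|X(T)|+\lambda_0\int_0^T|X|\,dt.\tag{3}
$$

The usual boundary comparison for random matching (Yukich, 1998) now controls the effect of the window length.

**Lemma 2.** *Let $X$ be a càdlàg process with stationary increments, $X(0)=0$ and locally bounded $\mathbb E|X(t)|$. Then $c(X)=\lim_{T\to\infty}\mathbb E\|X\|_T/T$ exists, and*

$$
0\le\mathbb E\|X\|_T-c(X)\,T\le4\lambda_0\int_0^{L/2}\mathbb E|X(t)|\,dt.\tag{4}
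$$

*The lower bound holds for all $T$, and the upper bound for $T\ge L$.*

*Proof.* Restricting $f$ to subintervals shows that $\mathbb E\|X\|_T$ is subadditive. This gives the limit and the lower bound.

Let $\|X\|_T^\circ\le\|X\|_T$ be the supremum over those $f$ that vanish at both ends. Such functions can be concatenated, so $\mathbb E\|X\|^\circ_T$ is superadditive and at most $c(X)T$. Clipping any admissible $f$ at $\pm\lambda_0\min(t,T-t)$ produces such a function and changes $f$ only within $L/2$ of the ends. Integration by parts gives

$$\|X\|_T-\|X\|_T^\circ\le2\lambda_0\int_0^{L/2}\big(|X(t)|+|X(T)-X(T-t)|\big)\,dt.$$

Taking expectations proves the upper bound. ∎

Consider two jointly stationary event series with rates $a$ and $b$. Let $d_T$ be their distance on $(0,T]$, and let $c=c(F)$ be its mean per unit time. The right side of Eq. (4) is then at most $\lambda_s(a+b)L$. The means for all window lengths are encoded in the Laplace transform

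$$
c_\theta=\theta^2\int_0^\infty e^{-\theta T}\,\mathbb E d_T\,dT,\qquad c_0:=\lim_{\theta\downarrow0}c_\theta=c.\tag{5}
$$

## 3 The exact bias

Let the two series be emitted by a stationary finite Markov chain with generator $G_0+G_++G_-$ and stationary row vector $\pi$. The nonnegative matrices $G_+$ and $G_-$ hold the rates of the transitions that emit an event of $S$ and of $S'$, respectively. Thus $a=\pi G_+\mathbf 1$ and $b=\pi G_-\mathbf 1$. These Markovian arrival processes (Asmussen and Koole, 1993) include renewal series with gamma intervals of integer shape, bursting series with switching rates, and pairs with a common driver.

Let $\beta_\pm(t)$ be the density of the first passage of $F$ from $0$ to $\pm1$, written as a matrix indexed by the initial and final states. Conditioning on the first event gives the Volterra equation that determines it:

$$\beta_\pm=e^{G_0t}G_\pm+(e^{G_0t}G_\mp)*\beta_\pm*\beta_\pm .$$

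**Theorem 1.** *For every $\theta\ge0$, the linear system*

$$
h_\pm(y)+\int_0^{L-y}h_\mp(L-y-t)\,e^{-\theta t}\beta_\pm(t)\,dt=\pi G_\pm,\qquad0\le y\le L,\tag{6}
$$

*has a unique bounded solution in row vectors $h_\pm$, and*

$$
c_\theta=\lambda_0\int_0^L\big(h_+(y)+h_-(y)\big)\mathbf 1\,dy-\lambda_s(a+b).\tag{7}
$$

*Proof.* From every state, there is a positive probability that no event is emitted for a time $L$. The row sums of $\int_0^L\beta_\pm$ are therefore below one. So the integral operator in Eq. (6) is a contraction in the norm $\max_\pm\sup_y\|h_\pm(y)\|_1$, uniformly in $\theta$. The solution exists, is unique and is continuous in $\theta\ge0$. It suffices to treat $\theta>0$.

Define component $v$ of $h_+(y)$ as $\theta\,\mathbb E\sum e^{-\theta t_e}$, where the sum is over the events of $S$ in $(0,\infty)$ that have $Y_e\le y$ and leave the chain in state $v$. Define $h_-$ likewise for $S'$. Without the restriction on $Y_e$, these vectors equal $\pi G_\pm$.

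An event $e$ of $S$ has $Y_e>y$ exactly when it has a previous crossing $e'\in S'$ with $Y_{e'}<L-y-t$, where $t=t_e-t_{e'}$. The value $Y_{e'}$ depends only on the history up to $t_{e'}$. By the strong Markov property, given that history, the next crossing of the same level has density $\beta_+(t)$, started from the current state.

Summing over $e'$ shows that $\pi G_+-h_+(y)$ equals the integral in Eq. (6). The strict inequality makes no difference, because the monotone function $h_-$ has at most countably many jumps. The other sign is treated in the same way.

Since $Y_e$ does not depend on later events, Eq. (2) gives

$$c_\theta=\theta\,\mathbb E\sum_ee^{-\theta t_e}(\lambda_s-\lambda_0Y_e).$$

Substituting $Y_e=L-\int_0^L1\{Y_e\le y\}\,dy$ yields Eq. (7). ∎

For independent Poisson series, the system decouples. Put $g=\sqrt{ab}$, $z=a+b+\theta$, and

$$
K_\pm(t)=g\,e^{-z|t|}\big[I_1(2g|t|)\pm I_0(2g|t|)\big],\qquad
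M(s)=\sqrt{\frac{s+z+2g}{s+z-2g}},\tag{8}
$$

where $I_0,I_1$ are modified Bessel functions. The operator on $L^2(0,L)$ with kernel $K_\pm(x-y)$ is also written $K_\pm$. For a weight $w(\xi)\ge0$, define the *capacity* by

$$
\frac1{\operatorname{cap}(w)}=\inf\Big\{\frac1{2\pi}\int_{\mathbb R}w(\xi)|\hat\varphi(\xi)|^2d\xi:\ \varphi\in L^2(0,L),\ \int_0^L\varphi=1\Big\},\tag{9}
$$

with $\hat\varphi$ the Fourier transform. The quantity being minimised is called the energy of $\varphi$.

**Theorem 2.** *For independent Poisson series with rates $a,b>0$, and every $\theta\ge0$,*

$$
c_\theta=\frac{\lambda_0}{4}\Big[(\sqrt a+\sqrt b)^2Q_++(\sqrt a-\sqrt b)^2Q_-\Big],\tag{10}
$$

*where*

$$
Q_\pm=\big\langle1,(\mathrm{Id}+K_\pm)^{-1}1\big\rangle=\operatorname{cap}\big(\operatorname{Re}M(i\xi)^{\pm1}\big).\tag{11}
$$

*Proof.* Let $\beta(t)=e^{-zt}I_1(2gt)/t$. The classical passage densities (Feller, 1971, Ch. XIV.6) give $e^{-\theta t}\beta_\pm(t)=(a/b)^{\pm1/2}\beta(t)$. The Laplace transform of $\beta$ is $\tilde\beta=(M-1)/(M+1)$. In particular, $\int_0^L\beta<\int_0^\infty\beta\le1$.

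Define

$$(V\psi)(x)=\int_0^x\beta(t)\psi(x-t)\,dt,\qquad(J\psi)(x)=\psi(L-x).$$

Then $\|V\|<1$ and $JVJ=V^*$. Put $\psi_\pm=(\mathrm{Id}\pm JV)^{-1}1$. Dividing the two equations (6) by $\sqrt a$ and $\sqrt b$, and adding or subtracting them, gives

$$h_+/\sqrt a\pm h_-/\sqrt b=(\sqrt a\pm\sqrt b)\,\psi_\pm .$$

Equation (7) thus becomes Eq. (10) with $Q_\pm=2\int_0^L\psi_\pm-L$.

The passage to a difference kernel parallels a classical step of inverse scattering (Burridge, 1980). Let $A=(\mathrm{Id}\pm V)(\mathrm{Id}\mp V)^{-1}$. The Laplace transforms of $I_0$ and $I_1$ give

$$
\frac{1\pm\tilde\beta}{1\mp\tilde\beta}=M^{\pm1}=1+2\tilde K_\pm,\qquad\tilde K_\pm(s)=\int_0^\infty e^{-st}K_\pm(t)\,dt.\tag{12}
$$

Hence $\mathrm{Id}+K_\pm=(A+A^*)/2$. This operator is positive and invertible, because $\varphi=(\mathrm{Id}\mp V)\chi$ gives $\langle\varphi,A\varphi\rangle=\|\chi\|^2-\|V\chi\|^2$.

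Now take $\varphi=(\mathrm{Id}\mp V)\psi_\pm$. Since $\pm V\psi_\pm=1-J\psi_\pm$,

$$\varphi=\psi_\pm+J\psi_\pm-1,\qquad A\varphi=1+\psi_\pm-J\psi_\pm .$$

It follows that $J\varphi=\varphi$ and $A^*\varphi=JA\varphi=2-A\varphi$. Therefore $(\mathrm{Id}+K_\pm)\varphi=1$ and $\int\varphi=Q_\pm$, which is the first equality in Eq. (11).

By the Cauchy–Schwarz inequality, $1/Q_\pm$ is the minimum of $\langle\varphi,(\mathrm{Id}+K_\pm)\varphi\rangle$ subject to $\int\varphi=1$. For $z>2g$, Plancherel's theorem and Eq. (12) identify this form with the energy in Eq. (9). The case $z=2g$ follows by dominated convergence, since $|M(i\xi)^{\pm1}|\le1+\sqrt{4g/|\xi|}$. ∎

At equal rates, an elementary expression is accurate throughout the range from sparse to dense events.

**Corollary.** *For independent Poisson series of equal rate $\rho$, and all costs,*

$$
0.939<\frac{3\sqrt{2\pi}}8\le\frac{c}{2\lambda_s\rho/\sqrt{1+2\rho L}}\le1.\tag{13}
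$$

*Proof.* Here $c=2\lambda_s\rho\,Q_+/L$, and $K_+$ is a positive mixture of exponentials:

$$K_+(t)=\frac\rho\pi\int_0^\pi(1+\cos\omega)\,e^{-2\rho(1-\cos\omega)|t|}\,d\omega .$$

For the positive definite kernel $e^{-u|x-y|}$, the measure $\delta_0+\delta_L+u\,dx$ on $[0,L]$ has constant potential $2$ and mass $2+uL$. By Cauchy–Schwarz, every $\varphi$ of integral one has energy at least $2/(2+uL)$ for this kernel. Also $\|\varphi\|^2\ge1/L$. Integrating over the mixture gives

$$L/Q_+\ge1+2\tilde K_+(2/L)=M(2/L)=\sqrt{1+2\rho L}.$$

For the other bound, take $\varphi=1/L$. As a function of $L$, the quantity $L+2\int_0^L(L-t)K_+(t)\,dt$ has Laplace transform $M(s)/s^2=s^{-5/2}(s+4\rho)^{1/2}$. Inversion gives

$$L/Q_+\le{}_1F_1(-\tfrac12;2;-4\rho L).$$

Let $Z$ be standard normal in $\mathbb R^4$ and let $|v|^2=8\rho L$. The mean of the noncentral chi distribution and Jensen's inequality give

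$$\tfrac{3\sqrt{2\pi}}4\,{}_1F_1(-\tfrac12;2;-4\rho L)=\mathbb E|Z+v|\le2\sqrt{1+2\rho L}.\qquad∎$$

In data, the counts are observed rather than the rates. Let $D_{m,n}$ be the mean of Eq. (1) when the $m$ and $n$ events are independent and uniform in $(0,T]$. Measure time in units of $L$, so that $L=1$ and $\lambda_0=2\lambda_s$. Define $\varphi_0=1$ and

$$
\varphi_r(x)=-\sum_{j=0}^{r-1}\int_0^1\frac{|x-y|^je^{-z|x-y|}}{\lfloor j/2\rfloor!\,\lceil j/2\rceil!}\,\varphi_{r-1-j}(y)\,dy,\qquad q_r(z)=\int_0^1\varphi_r .\tag{14}
$$

**Theorem 3.** *There are rational numbers $C_{rpl}$, computable in a number of arithmetic operations polynomial in $r$, such that*

$$q_r(z)=\sum_{p=0}^{r+1}\sum_{l=0}^rC_{rpl}\,z^{-p}e^{-lz}.$$

*For all $m,n\ge0$ and $T>0$, with $N=m+n$,*

$$
D_{m,n}=\lambda_s\frac{m!\,n!}{T^N}\sum_{k=0}^{\min(m,n)}\binom{N-2k}{m-k}\Big[(N-2k)W_{2k}+2(N-2k+1)W_{2k-1}\Big],\tag{15}
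$$

*where*

$$W_{-1}=0,\qquad W_r=\sum_{p,l}C_{rpl}\frac{(T-l)_+^{N-r+p}}{(N-r+p)!}.$$

*Proof.* Consider terms $x^iz^{-p}e^{-lz}u(x)$ with $u\in\{1,e^{-zx},e^{-z(1-x)}\}$. Split the $j$th integral in Eq. (14) at $y=x$ and integrate by parts. Each such term is mapped to a rational combination of terms of the same form. The sum $i+p$ rises by at most $j+1$. The index $l$ rises by at most one, and not at all if $u=1$.

By induction, $\varphi_r$ with $r\ge1$ consists of $O(r^3)$ terms with $i+p\le r$ and $l\le r-1$. One more integration proves the first assertion.

The kernels in Eq. (14) are the Taylor coefficients of $K_\pm$ in $\pm g$, the $j$th belonging to $(\pm g)^{j+1}$. For fixed $z>0$ and small $g$, the Neumann series therefore gives $Q_\pm=\sum_rq_r(z)(\pm g)^r$.

Given their counts, Poisson events are independent and uniform. With $\theta=z-a-b$ and $q_{-1}=0$, Eqs. (5) and (10) thus read, for small $a,b>0$,

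$$
\sum_{m,n}\frac{a^mb^n}{m!\,n!}\int_0^\infty e^{-zT}T^{m+n}D_{m,n}\,dT
=\lambda_s\sum_{k\ge0}(ab)^k\,\frac{(a+b)q_{2k}+2q_{2k-1}}{(z-a-b)^2}.
$$

The coefficient of $a^mb^n$ on the right is

$$
\lambda_s\sum_k\binom{N-2k}{m-k}\Big[\frac{(N-2k)\,q_{2k}}{z^{N-2k+1}}+\frac{2(N-2k+1)\,q_{2k-1}}{z^{N-2k+2}}\Big].
$$

Termwise Laplace inversion gives Eq. (15). It holds for every $T>0$ because both sides are continuous. ∎

The table $C_{rpl}$ depends on neither the data nor the parameters, so it needs to be computed only once. Its first entries are given by

$$q_0=1,\qquad q_1=-\frac2z+\frac{2(1-e^{-z})}{z^2},\qquad q_2=\frac2{z^2}-\frac{3-4e^{-z}+e^{-2z}}{z^3}.$$

They yield

$$
D_{1,1}=2\lambda_s\frac{T^3-(T-1)_+^3}{3T^2},\qquad
D_{2,1}=\lambda_s\Big[1+\frac{5T^4-4(T-1)_+^4-(T-2)_+^4}{12T^3}\Big].
$$

For $T\le1$ these reduce to $\lambda_0T/3$ and $\lambda_s+5\lambda_0T/24$. This agrees with the mean distances $T/3$ and $5T/24$ from a uniform point to the nearest of one or two others.

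## 4 Dense event series

When many events fall within the time $L$, the Markov assumption can be dropped. Only the drift and the variance of the count difference remain relevant. Keep $L=1$, and for $\eta\ge0$ define

$$
\Psi(\eta)=\tfrac12\operatorname{cap}\big(\operatorname{Re}(\eta+i\xi)^{-1/2}\big)+\tfrac\eta2\operatorname{cap}\big(\operatorname{Re}(\eta+i\xi)^{1/2}\big),\tag{16}
$$

omitting the second term at $\eta=0$. Let $B$ be standard Brownian motion.

**Theorem 4.** *Let $F_k$ be the count differences of a sequence of jointly stationary pairs of event series, and let $\sigma_k>0$. Suppose that the finite-dimensional distributions of $F_k/\sigma_k$ converge to those of $B(t)+\mu t$. Suppose also that $\mathbb EF_k(t)^2\le C_0\sigma_k^2t$ for all $k$ and $t\le1$. Then*

$$
\frac{c(F_k)}{\sigma_k\sqrt{\lambda_0\lambda_s}}\longrightarrow\Psi(\mu^2/2),\qquad\text{with}\quad\Psi(0)=\frac{2\,\Gamma(3/4)}{\Gamma(1/4)}\approx0.676.\tag{17}
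$$

*Proof.* First, the limit depends only on $\mu$. Put $X_k=F_k/\sigma_k$ and $X(t)=B(t)+\mu t$. Fix $T\ge1$, and replace each process by the step function through its values on a grid of mesh $\Delta\le1$ that includes $0$ and $T$. By Eq. (3) and the moment bound, this changes $\mathbb E\|\cdot\|_T$ by $O(T\sqrt\Delta)$, uniformly in $k$.

The seminorm of the step function is a Lipschitz function of finitely many values, which converge in distribution and have bounded second moments. Its mean therefore converges. Letting $\Delta\to0$ gives $\mathbb E\|X_k\|_T\to\mathbb E\|X\|_T$. The error in Eq. (4) is bounded uniformly in $k$ and $T$, so letting $T\to\infty$ gives $c(X_k)\to c(X)$.

Second, $c(X)$ can be evaluated with Poisson series. Put $\eta=\mu^2/2$ and choose rates with $4\sqrt{ab}=1/\tau$ and $\sqrt a-\sqrt b=\mu/\sqrt2$. With $\sigma^2=a+b=1/(2\tau)+\eta$, the hypotheses hold as $\tau\downarrow0$.

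Write $\zeta=1/(\eta+i\xi)$ and $w_\pm^\tau=\operatorname{Re}(\zeta+\tau)^{\pm1/2}$. Since $M(i\xi)^2=(\zeta+\tau)/\tau$, Theorem 2 gives

$$
c=\frac{\lambda_s}{2\sqrt\tau}\Big[(1+\eta\tau)\operatorname{cap}(w_+^\tau)+\eta\operatorname{cap}(w_-^\tau)\Big].
$$

As $\sigma\sqrt\tau\to1/\sqrt2$ and $\sqrt{\lambda_0\lambda_s}=\sqrt2\lambda_s$, it remains to pass to the limit in the capacities.

The identity $2(\operatorname{Re}\sqrt u)^2=|u|+\operatorname{Re}u$ implies $w_+^0\le w_+^\tau\le w_+^0+\sqrt\tau$. Hence the energy of each $\varphi\in L^2$ converges from above, and so does the infimum.

For the other sign, only $\eta>0$ matters. For $\tau\le1$,

$$(2/\eta+2)^{-1/2}\le w_-^\tau\le\sqrt2\,w_-^0.$$

By the right inequality and dominated convergence, the upper limit of the infima is at most the infimum for $w_-^0$. By the left inequality, the minimisers are then bounded in $L^2(0,1)$. Along any weakly convergent subsequence, the constraint is preserved and the Fourier transforms converge pointwise. Fatou's lemma gives the matching lower limit.

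Finally, $\operatorname{Re}(i\xi)^{-1/2}$ is the Fourier transform of $1/(2\sqrt{\pi|t|})$. The classical Riesz equilibrium identity (Landkof, 1972) is

$$\int_0^1|x-y|^{-1/2}\,[y(1-y)]^{-1/4}\,dy=\pi\sqrt2,\qquad0\le x\le1.$$

The density $[y(1-y)]^{-1/4}$ lies in $L^2$ and has mass $2\Gamma(3/4)^2/\sqrt\pi$. Its potential is constant, so after normalisation it minimises the energy. The capacity is therefore $2\sqrt2\,\Gamma(3/4)^2/\pi=4\Gamma(3/4)/\Gamma(1/4)$. ∎

Rescaling time gives a statement about a single pair of series with equal rates. Suppose that $\mathbb EF(t)^2\le C_0t$ for all $t$, and that $F(ut)/\sqrt u\to\sigma B(t)$ in finite-dimensional distributions as $u\to\infty$, with $\sigma>0$. Then

$$
c\sim\frac{2\,\Gamma(3/4)}{\Gamma(1/4)}\,\sigma\sqrt{\lambda_0\lambda_s}\qquad(L\to\infty).\tag{18}
$$

For independent stationary renewal series of rate $\rho$ whose intervals have finite coefficients of variation $v_1,v_2$, one has $\sigma^2=\rho(v_1^2+v_2^2)$. No other feature of the interval distributions enters.

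## 5 Correction of recurrence plots

Take as null hypothesis that, given the counts $N_i,N_j$ of two non-overlapping windows, their events are independent and uniform. This covers Poisson series whose rate is constant within each window. The rates may be unknown, random and dependent between windows.

Under this hypothesis, the centred distance $d(S_i,S_j)-D_{N_i,N_j}$ has conditional mean exactly zero for every pair of counts. It can be thresholded in the usual way. For a guarantee at level $\alpha\in(0,1)$, set $R_{i,j}=1$ if

$$
d(S_i,S_j)<D_{N_i,N_j}-\lambda_s\sqrt{2(N_i+N_j)\ln(1/\alpha)}.\tag{19}
$$

**Proposition.** *(i) Under the null hypothesis, $\mathbb P(R_{i,j}=1\mid N_i,N_j)\le\alpha$.*

*(ii) Let two arbitrary windows hold $n\ge1$ events each. Suppose that a fraction $\kappa$ of the events can be paired with mean absolute offset $\delta$. Then $R_{i,j}=1$ whenever*

$$
1-\kappa+\frac{\kappa\delta}L<\frac{0.939}{\sqrt{1+2nL/T}}-\frac{1+\sqrt{\ln(1/\alpha)}}{\sqrt n}.\tag{20}
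$$

*Proof.* (i) Two empty windows never satisfy Eq. (19). Otherwise, moving one event changes $d$ by at most $2\lambda_s$. The bounded differences inequality (McDiarmid, 1989) gives

$$\mathbb P\big(d\le D_{N_i,N_j}-u\mid N_i,N_j\big)\le\exp\Big(-\frac{u^2}{2\lambda_s^2(N_i+N_j)}\Big).$$

(ii) Adding an event changes $d$ by at most $\lambda_s$, and a Poisson count of mean $n$ differs from $n$ by at most $\sqrt n$ on average. For Poisson series of rate $n/T$, Lemma 2 therefore gives

$$cT\le\mathbb Ed_T\le D_{n,n}+2\lambda_s\sqrt n.$$

By Eq. (13), the threshold in Eq. (19) is at least $2\lambda_sn$ times the right side of Eq. (20). The assumed pairing costs $2\lambda_sn$ times its left side. ∎

## 6 Discussion

For the distance in Eq. (1), the mean bias no longer has to be simulated. Theorem 3 gives it for any observed counts, Theorem 1 covers regular, bursting and coupled series, and Theorem 4 identifies what survives of the event distribution at high density.

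The results also show why dividing the distance by the number of events does not remove the bias. By Eq. (13), the mean cost per event is close to $\lambda_s/\sqrt{1+2\rho L}$. Raw distances thus favour recurrences between sparse windows, whereas distances per event favour recurrences between dense windows.

Equation (20) gives guidance on the parameters. Its left side measures the damage from missing events and jitter. If this damage is below $0.939/\sqrt{1+2\rho L}$ at rate $\rho=n/T$, the inequality states a window length that suffices to detect the repeated pattern.

Several questions remain open. The variance of the distance has not been determined, so the threshold in Eq. (19) is conservative, especially for small counts. Centring also does not by itself equalise line-based measures such as determinism across rates. Overlapping windows share events and lie outside the null hypothesis. Finally, Lemma 1 relies on the linear shift cost, so surrogates are still needed for amplitude costs and for the logistic cost used by Banerjee et al. (2021) and Braun et al. (2022). All results here are analytical, and the scheme has not yet been tested on observed data.
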